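\documentclass{amsart}

\usepackage{amssymb}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Witt}{\mathrm{W}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rems}[theorem]{Remarks}

\begin{document}

\title[The least faithful degree of $\SL_2(\Witt_2)$]{The least
  faithful degree of $\SL_2$ over Witt vectors of length two:
  a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $k$ be algebraically closed of characteristic $p>2$. McNinch
  showed that a smallest faithful rational representation of the
  $k$-group $\SL_2(\Witt_2(k))$ has dimension $p+3$. We prove this
  using only the weight spaces of a torus and calculations with
  $2\times 2$ matrices.
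\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $p>0$, and
write $\Witt_2$ for its ring of Witt vectors of length two. The ring
operations on $\Witt_2=k^2$ are polynomial, so $G=\SL_2(\Witt_2)$ is a
linear algebraic group over $k$. All representations $(\rho,V)$ of $G$
will be rational and finite dimensional over $k$. We call $\rho$
\emph{faithful} when it is a closed embedding, that is, when $\rho$
and its differential $d\rho$ are injective.

We give short proofs of the following two results of McNinch
\cite[Theorems 1 and 2]{McN}.

\begin{theorem}
  \label{thm:small}
  Let $p$ be any prime. On a representation of $G$ of dimension at
  most $p+2$, the $p$-th power of every unipotent element of $G$ acts
  as the identity.
\end{theorem}

\begin{theorem}
  \label{thm:main}
  For $p>2$, the group $G$ has a faithful representation of dimension
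  $p+3$, and none of smaller dimension.
\end{theorem}

For $p=2$ we also recover his $5$ dimensional representation with
$\rho$ injective and $\ker d\rho$ the Lie algebra of a maximal torus.

The only earlier proof known to us is the one in \cite{McN}. For the
lower bound it uses the algebra of distributions of $\Witt_2$,
Steinberg's tensor product theorem, and a separate study of socles
when $p=2$. For the upper bound it treats $\rho$ and $d\rho$
separately, the first through the invariant subgroups of the unipotent
radical, the second through the $p$-Lie algebra $\Lie(G)$ and the
linkage principle. None of these tools is needed here.

After fixing notation in \S\ref{sec:witt}, we obtain the upper bound
in \S\ref{sec:faithful}. The module is McNinch's \cite[\S5]{McN}, but
one comparison of coefficients now gives the kernels of both $\rho$
and $d\rho$. The lower bound is proved in \S\ref{sec:lower}. From
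\cite[\S\S6--7]{McN} we keep the use of the symmetry of the weights,
together with two observations: a root element acting with order $p^2$
forces $p+1$ distinct weights, and a diagonal element of order $p$ is
trivial on weight spaces of dimension one. The first of these will
follow from the familiar argument that root elements raise weights;
compare \cite[27.2]{Hum}. The new step is to conclude, for all $p$ at
once, by applying the matrix identity \eqref{eq:key} to the vectors of
negative weight. We do not discuss the analogue for finite groups
given in \cite[\S9]{McN}.

\section{Witt vectors and some matrices}
\label{sec:witt}

For a commutative $k$-algebra $S$, the ring $\Witt_2(S)$ consists of
the pairs $a=(a_0,a_1)$ in $S^2$, with
\begin{equation}
  \label{eq:witt}
  a+b=(a_0+b_0,\ a_1+b_1+F(a_0,b_0)),\qquad
  ab=(a_0b_0,\ a_0^pb_1+a_1b_0^p);
\end{equation}
see \cite[II.\S6]{Ser}. Here $F(s,t)=(s^p+t^p-(s+t)^p)/p$ is a form of
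degree $p$ with integer coefficients, divisible by $st$. Put
$[t]=(t,0)$. In $\Witt_2=\Witt_2(k)$ we have $p[t]=(0,t^p)$. Thus
$p\ne0$, and the ideal $p\Witt_2$ is the kernel of $a\mapsto a_0$ and
has square zero.

For $c\in\Witt_2$ and $t\in k^\times$, put
\begin{equation*}
  X(c)=\begin{pmatrix}1&c\\0&1\end{pmatrix},\quad
  Y(c)=\begin{pmatrix}1&0\\-c&1\end{pmatrix},\quad
  w=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad
  \phi(t)=\begin{pmatrix}[t]&0\\0&[t^{-1}]\end{pmatrix}.
\end{equation*}
The image of $\phi$ is a torus $T$, and
\begin{equation}
  \label{eq:conj}
  wX(c)w^{-1}=Y(c),\quad w\phi(t)w^{-1}=\phi(t)^{-1},\quad
  \phi(t)X(c)\phi(t)^{-1}=X([t^2]c).
\end{equation}
Let $x=X(1)$ and $y=Y(1)$. For $c\in p\Witt_2$, let
$Z(c)=\operatorname{diag}(1+c,1-c)\in G$. Since $c^2=0$, we have
\begin{equation}
  \label{eq:key}
  Y(c)\,x=\begin{pmatrix}1&1\\-c&1-c\end{pmatrix}
  =x\,X(c)\,Y(c)\,Z(c)\qquad(c\in p\Witt_2).
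\end{equation}

\section{A faithful representation of dimension $p+3$}
\label{sec:faithful}

The group $G$ acts by right multiplication on row vectors
$(A,B)\in\Witt_2^2$. It therefore acts on the algebra
$k[A_0,A_1,B_0,B_1]$ of polynomial functions, by $(gP)(v)=P(vg)$. For
$g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$, the
formulas \eqref{eq:witt} give
\begin{equation}
  \label{eq:action}
  \begin{aligned}
    gA_0&=a_0A_0+c_0B_0,\qquad gB_0=b_0A_0+d_0B_0,\\
    gA_1&=a_0^pA_1+c_0^pB_1+a_1A_0^p+c_1B_0^p+F(a_0A_0,c_0B_0),\\
    gB_1&=b_0^pA_1+d_0^pB_1+b_1A_0^p+d_1B_0^p+F(b_0A_0,d_0B_0).
  \end{aligned}
\end{equation}
Hence $A_1$, $B_1$ and the $p+1$ monomials of degree $p$ in $A_0,B_0$
are a basis of a subrepresentation $(\sigma,M)$ of dimension $p+3$.

\begin{prop}
  \label{prop:upper}
  If $p>2$, then $\sigma$ is faithful. If $p=2$, then $\sigma$ is
  injective and $\ker d\sigma=\Lie(T)$.
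\end{prop}

\begin{proof}
  Let $S=k[\varepsilon]/(\varepsilon^2)$. The group $G(S)$ contains
  both $G(k)$ and $\Lie(G)=\ker(G(S)\to G(k))$, so it suffices to find
  the $g\in G(S)$ acting trivially on $M\otimes S$. Such a $g$ acts on
  the $S$-algebra $S[A_0,A_1,B_0,B_1]$ by \eqref{eq:action}, and fixes
  $A_0^p$ and $A_0^{p-1}B_0$. Apply $g$ to the equation
  $A_0^p\cdot B_0=(A_0^{p-1}B_0)\cdot A_0$ and cancel the
  non-zero-divisor $A_0^{p-1}$. This gives
  \begin{equation*}
    A_0\,(b_0A_0+d_0B_0)=B_0\,(a_0A_0+c_0B_0).
  \end{equation*}
  So $b_0=c_0=0$, and $a_0$ and $d_0$ have a common value $t$. We have
  $t^p=1$ because $g$ fixes $A_0^p$, and $t^2=1$ because $\det g=1$.
  Now \eqref{eq:action} reads
  \begin{equation*}
    gA_1=A_1+a_1A_0^p+c_1B_0^p,\qquad gB_1=B_1+b_1A_0^p+d_1B_0^p,
  \end{equation*}
  whence $a_1=b_1=c_1=d_1=0$. Thus $g=\phi(t)$ with $t^2=t^p=1$.
  Conversely, these elements act trivially by \eqref{eq:action}. The
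  condition on $t$ means $t=1$ if $p>2$, and $t\in1+k\varepsilon$ if
  $p=2$.
\end{proof}

\section{Representations of dimension at most $p+2$}
\label{sec:lower}

Let $V$ be a representation of $G$; we denote an element of $G$ and
its action on $V$ by the same letter. We have
$V=\bigoplus_{\lambda\in\Z}V_\lambda$, where $\phi(t)$ acts on
$V_\lambda$ as $t^\lambda$. The \emph{weights} of $V$ are the
$\lambda$ with $V_\lambda\neq0$; they are always counted without
multiplicity. Put $V_+=\bigoplus_{\lambda>0}V_\lambda$ and
$V_-=\bigoplus_{\lambda<0}V_\lambda$.

\begin{lem}
  \label{lem:weights}
  For each $\lambda$, we have $wV_\lambda=V_{-\lambda}$ and
  $(x-1)V_\lambda\subset\bigoplus_{\mu>\lambda}V_\mu$.
\end{lem}

\begin{proof}
  The first assertion is clear from \eqref{eq:conj}. Let
  $v\in V_\lambda$, and write $xv=\sum v_\mu$ with $v_\mu\in V_\mu$.
  For $t\ne0$,
  \begin{equation*}
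    X([t^2])\,v=\phi(t)\,x\,\phi(t)^{-1}v
    =\sum_\mu t^{\mu-\lambda}v_\mu.
  \end{equation*}
  The left side is a polynomial in $t$ with value $v$ at $t=0$. So
  $v_\mu=0$ for $\mu<\lambda$, and $v_\lambda=v$.
\end{proof}

\begin{prop}
  \label{prop:lower}
  If $\dim V\le p+2$, then $x^p$ acts trivially on $V$.
\end{prop}

\begin{proof}
  Consider the operators $e=x^p-1=(x-1)^p$ and $f=y^p-1=wew^{-1}$ on
  $V$. List the weights in increasing order. By Lemma
  \ref{lem:weights}, $e$ maps $V_\lambda$ into the sum of those
  $V_\mu$ for which $\mu$ comes at least $p$ places after $\lambda$.
  In particular $e=0$ unless there are at least $p+1$ weights, as we
  now assume.

  If $\dim V_\lambda\ge2$ for some $\lambda\neq0$, then also
  $\dim V_{-\lambda}\ge2$, and $\dim V\ge p+3$. So
  $\dim V_\lambda\le1$ for $\lambda\ne0$. The element $z=Z(p)$
  commutes with $T$ and has order $p$, and $1$ is the only $p$-th root
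  of unity in $k$. Hence $z$ acts trivially on $V_-$.

  The set of weights is symmetric about $0$ and has at most $p+2$
  elements. The number of weights $\ge0$ is therefore at most
  $(p+3)/2$, which is less than $p+1$, and the same holds for the
  weights $\le0$. The first paragraph now gives the two assertions
  about $e$ below, and conjugation by $w$ gives those about $f$:
  \begin{equation*}
    e(V_0\oplus V_+)=0,\qquad eV\subset V_+,\qquad
    fV_-=0,\qquad fV\subset V_-.
  \end{equation*}

  It remains to see that $e$ kills each $v\in V_-$. Taking $c=p$ in
  \eqref{eq:key} gives $y^px=x^{p+1}y^pz$. Both $z$ and $y^p$ fix $v$,
  so $y^p(xv)=x^p(xv)$. Thus
  \begin{equation*}
    e(xv)=f(xv)\in V_+\cap V_-=0.
  \end{equation*}
  Since $e$ commutes with $x$, we get $ev=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  Since $x^p=X(p)\ne1$ in $G$, Proposition \ref{prop:lower} shows that
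  a faithful representation has dimension at least $p+3$. Proposition
  \ref{prop:upper} provides one of that dimension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small}]
  Let $K$ be the kernel of the representation. By Proposition
  \ref{prop:lower}, $K$ contains $X(p)$ and its conjugates
  $X(p[t^2])$, hence $X(c)$ for every $c\in p\Witt_2$. For these $c$
  it then contains $Y(c)$ by \eqref{eq:conj}, and $Z(c)$ by
  \eqref{eq:key}. If $u\in G$ is unipotent, its image in $\SL_2(k)$
  has order dividing $p$. So $u^p\equiv1$ modulo $p\Witt_2$, and since
  $\det u^p=1$ there are $a,b,c\in p\Witt_2$ with
  \begin{equation*}
    u^p=\begin{pmatrix}1+a&b\\-c&1-a\end{pmatrix}
    =X(b)\,Y(c)\,Z(a)\in K. \qedhere
  \end{equation*}
\end{proof}

\begin{rems}
  (a) For odd $p$, and so for Theorem \ref{thm:main}, the last two
  paragraphs of the proof of Proposition \ref{prop:lower} can be
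  replaced by a parity count, which is closer in spirit to
  \cite[\S7]{McN}. Suppose $e\ne0$. Since $zxz^{-1}=x^{1+2p}$, the
  element $z$ acts non-trivially, which forces $\dim V_0\ge2$. The
  number of weights is then odd, hence at least $p+2$, and so
  $\dim V\ge p+3$.

  (b) In \cite[\S7]{McN} one first shows that $z$ acts trivially, and
  then passes to the normal subgroup generated by $z$. When $p=2$,
  however, $z=-1$ is central, so this subgroup does not contain $x^p$
  and Theorem \ref{thm:small} needs a further argument. Proposition
  \ref{prop:lower} treats $x^p$ itself and covers this case.
\end{rems}

\end{document}
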